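\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\covM}{\operatorname{cov}(\mathcal{M})}
\newcommand{\nonM}{\operatorname{non}(\mathcal{M})}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Sequential completeness]
{Sequential Completeness of Order Intervals and Minimal Topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}


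\begin{abstract}
By Nakano's theorem, the order intervals of an order complete vector lattice are complete in every Hausdorff Fatou topology. Aliprantis and Burkinshaw asked in 1978 whether the sequential version holds, and Taylor asked the same for Lebesgue and for minimal topologies. We find the exact range of validity of these statements. Each of them holds for all $\kappa$-order complete (for minimal topologies, universally $\kappa$-complete) vector lattices iff $\kappa$ is at least the dominating number $\dd$. In particular, all three questions have negative answers in ZFC, and we prove that the least size of a counterexample is the bounding number $\bb$. For Lebesgue topologies the sharp examples are built from Talagrand's submeasure. We show that, consistently, no locally convex Lebesgue topology attains either bound.
\end{abstract}

\maketitle

\section{Introduction}
The first part of this paper determines how much order completeness is needed to make topologically Cauchy sequences converge. The starting point is Nakano's theorem \cite[Theorem 4.28]{AB03}: order intervals of an order complete vector lattice are complete in every Hausdorff Fatou topology. Open Problem 4.2 of \cite{AB78} asks whether one may put a ``$\sigma$'' in the hypotheses and ``sequentially'' in the conclusion. The problem returned in Taylor's study of unbounded convergences \cite{Tay18}. There it is shown that a minimal topology is complete iff the space is universally complete, and the sequential analogue is left open, together with the Lebesgue case of the problem of Aliprantis and Burkinshaw.

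We prove that the correct hypothesis in all three statements is the existence of suprema of sets of size $\dd$, the dominating number. This suffices for every Hausdorff $\sigma$-Fatou topology, and no smaller cardinal suffices, even for minimal topologies (Theorem~\ref{main d}). We also find how large a counterexample to the original questions must be. For Fatou, Lebesgue and minimal topologies, the answers are positive for all spaces whose disjoint sets have size at most $\kappa$ iff $\kappa$ is less than the bounding number $\bb$ (Theorem~\ref{main b}). Both theorems are proved in ZFC.

The second part concerns local convexity. For Fatou topologies it makes no difference to either bound. For Lebesgue topologies our sharp examples depend on Talagrand's solution of Maharam's problem \cite{Tal08}, and we show that measures cannot replace it: consistently, both bounds can be improved for locally convex Lebesgue topologies (Theorem~\ref{convex}).

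The closest earlier results come from outside the theory of locally solid topologies. Blackwell \cite{Bla80} proved that no Borel function on $\{0,1\}^\N$ identifies, almost surely, the limit of every sequence of $0$--$1$ random variables that converges in probability to a constant. Fremlin, de Pagter and Ricker \cite{FPR05} gave criteria for a $\sigma$-complete Boolean algebra of projections to be sequentially closed in the strong operator topology, and an example on a Hilbert space which is not. Bare counterexamples to the three questions can be extracted from either paper, although we have not seen this connection recorded. Our contribution is the positive theorems and the exact bounds. The Baire category argument in Section~\ref{sec sharp} is in the spirit of Blackwell's theorem. Its combination of an unbounded partition with infinitely many correct finite guesses follows the familiar characterizations of $\covM$ and $\nonM$; see \cite[Chapter 2]{BJ95}. Other questions of Aliprantis on completions, which do not include the present one, were recently answered in \cite{MTT26}.

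\subsection{Notation}
Vector lattices are Archimedean, and we follow the terminology of \cite{AB03}. A locally solid topology $\tau$ on $X$ is \term{Fatou} if it has a base at zero of solid sets $V$ such that $0\le x_\alpha\uparrow x$ and $(x_\alpha)\subseteq V$ imply $x\in V$. Using sequences instead of nets gives the \term{$\sigma$-Fatou} property. The topology is \term{Lebesgue} if $x_\alpha\downarrow0$ implies $x_\alpha\xrightarrow{\tau}0$. Lebesgue topologies are Fatou, as one sees by taking closed solid neighbourhoods. We call $\tau$ \term{unbounded} if $x_\alpha\xrightarrow{\tau}0$ whenever $|x_\alpha|\wedge u\xrightarrow{\tau}0$ for all $u\in X_+$. A \term{minimal} topology is a minimal element among the Hausdorff locally solid topologies on $X$. We use the following part of \cite[Theorem 6.4]{Tay19}.

\begin{theorem}\label{minimal}
A Hausdorff locally solid topology is minimal iff it is Lebesgue and unbounded.
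\end{theorem}

The letter $\kappa$ always denotes an infinite cardinal. We say that $X$ is \term{$\kappa$-order complete} if its non-empty order bounded subsets of cardinality at most $\kappa$ have suprema. It is \term{universally $\kappa$-complete} if, in addition, disjoint subsets of $X_+$ of cardinality at most $\kappa$ have suprema. For $\kappa=\aleph_0$ these are the usual $\sigma$-notions. We say that $X$ has \term{width at most $\kappa$} if every disjoint subset of $X$ has cardinality at most $\kappa$.

For $f,g\in\N^\N$, write $f\le^*g$ if $f(k)\le g(k)$ for all large $k$. Then $\bb$ is the least size of a $\le^*$-unbounded set and $\dd$ is the least size of a $\le^*$-cofinal set. An \term{interval partition} is a partition $P=(P_m)_{m\ge1}$ of $\N=\{1,2,\dots\}$ into consecutive non-empty finite intervals. We say that $Q$ \term{dominates} $P$ if all but finitely many intervals of $Q$ contain an interval of $P$. By \cite[Theorem 2.10]{Bla10}, this preorder gives the same two cardinals $\bb$ and $\dd$. Finally, $\nonM$ is the least size of a non-meagre subset of the Cantor space $2^\N$, and $\covM$ is the least number of meagre sets covering it. Recall that $\aleph_1\le\bb\le\nonM$ and $\aleph_1\le\covM\le\dd$.

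\section{Sequentially complete order intervals}
Part (i) of the following is \cite[Open Problem 4.2]{AB78}. Parts (ii) and (iii) are the open implications in \cite[Questions 3.13 and 3.12]{Tay18}.

\begin{question}\label{Q}
Let $X$ be a $\sigma$-order complete vector lattice.
\begin{enumerate}
\item Are its order intervals sequentially complete in every Hausdorff $\sigma$-Fatou topology?
\item Are they sequentially complete in every Hausdorff Lebesgue topology?
\item If $X$ is universally $\sigma$-complete and admits a minimal topology, is that topology sequentially complete?
\end{enumerate}
\end{question}

In this section we prove the positive results. Given an order bounded sequence $(x_n)$ in a $\sigma$-order complete vector lattice and a strictly increasing $f\in\N^\N$, put
$$\underline{x}_f=\liminf_k x_{f(k)},\qquad \overline{x}_f=\limsup_k x_{f(k)}.$$
The next lemma turns the search for a limit into an interpolation problem. Its second part is the classical argument with rapidly Cauchy subsequences.

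\begin{lemma}\label{sandwich}
Let $\tau$ be a Hausdorff $\sigma$-Fatou topology on a $\sigma$-order complete vector lattice $X$, and let $(x_n)$ be an order bounded $\tau$-Cauchy sequence.
\begin{enumerate}
\item $\underline{x}_f\le\overline{x}_g$ for all strictly increasing $f$ and $g$.
\item For every neighbourhood $V$ of zero there is $h_V\in\N^\N$ with the following property. If $f$ is strictly increasing and $h_V\le^*f$, then $\overline{x}_f-\underline{x}_f\in V$, and every $x\in[\underline{x}_f,\overline{x}_f]$ satisfies $x_n-x\in V$ for all large $n$.
\end{enumerate}
In particular, if $\underline{x}_f\le x\le\overline{x}_f$ for all $f$ in a $\le^*$-cofinal set of strictly increasing functions, then $x_n\xrightarrow{\tau}x$.
\end{lemma}
\begin{proof}
(i): The vectors
$$z_N=\Big(\inf_{k\ge N}x_{f(k)}-\sup_{k\ge N}x_{g(k)}\Big)^+$$
increase to $(\underline{x}_f-\overline{x}_g)^+$, and $z_N\le|x_{f(N)}-x_{g(N)}|$. Hence $(\underline{x}_f-\overline{x}_g)^+$ lies in every $\sigma$-Fatou neighbourhood of zero, and is therefore zero.

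(ii): Choose $\sigma$-Fatou neighbourhoods $V_k$ with $V_0\subseteq V$ and $V_{k+1}+V_{k+1}\subseteq V_k$. Choose $h_V(k)$ so that $x_n-x_m\in V_{k+1}$ for $n,m\ge h_V(k)$. Suppose $f(k)\ge h_V(k)$ for all $k\ge N$, where $N\ge1$. For $M\ge N$,
$$\sum_{k=N}^M|x_{f(k+1)}-x_{f(k)}|\in V_{N+1}+\dots+V_{M+1}\subseteq V_N.$$
By the $\sigma$-Fatou property, $s=\sup_{k\ge N}|x_{f(k)}-x_{f(N)}|$ belongs to $V_N$. Both $\underline{x}_f$ and $\overline{x}_f$ lie in $[x_{f(N)}-s,x_{f(N)}+s]$. Thus $0\le\overline{x}_f-\underline{x}_f\le2s\in V_0$. If $x\in[\underline{x}_f,\overline{x}_f]$ and $n\ge h_V(N)$, then $|x_n-x|\le|x_n-x_{f(N)}|+s\in V_0$.
\end{proof}

\begin{theorem}\label{pos d}
The order intervals of a $\dd$-order complete vector lattice are sequentially complete in every Hausdorff $\sigma$-Fatou topology.
\end{theorem}
\begin{proof}
Let $(x_n)$ be a Cauchy sequence in $[a,b]$, and let $D$ be a $\le^*$-cofinal set of strictly increasing functions with $|D|=\dd$. Put $x=\sup_{f\in D}\underline{x}_f\in[a,b]$. By Lemma~\ref{sandwich}(i), $\underline{x}_f\le x\le\overline{x}_f$ for all $f\in D$. Hence $x_n\to x$.
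\end{proof}

For small spaces, $\sigma$-order completeness is enough:

\begin{theorem}\label{pos b}
Let $\tau$ be a $\sigma$-Fatou topology on a $\sigma$-order complete vector lattice. If $\{0\}$ is the intersection of fewer than $\bb$ neighbourhoods of zero, then order intervals are sequentially $\tau$-complete.
\end{theorem}
\begin{proof}
Let $\mathcal V$ be such a family of neighbourhoods, and let $(x_n)$ be a Cauchy sequence in $[a,b]$. Since $|\mathcal V|<\bb$, there is a strictly increasing $f$ with $h_V\le^*f$ for all $V\in\mathcal V$. By Lemma~\ref{sandwich}(ii), $\underline{x}_f=\overline{x}_f$. Call this vector $x$; it lies in $[a,b]$. By Lemma~\ref{sandwich}(i), $\underline{x}_g\le x\le\overline{x}_g$ for every $g$, so $x_n\xrightarrow{\tau}x$.
\end{proof}

\begin{lemma}\label{bands}
Suppose $X$ has width at most $\kappa$, and $\mathcal B$ is a family of bands with intersection $\{0\}$. Then at most $\kappa$ members of $\mathcal B$ already have intersection $\{0\}$.
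\end{lemma}
\begin{proof}
Every $x>0$ lies outside some $B=B^{dd}\in\mathcal B$, and therefore dominates a non-zero positive vector of $B^d$. Let $(e_j)$ be a maximal disjoint family of non-zero positive vectors, each lying in $B_j^d$ for some $B_j\in\mathcal B$. By the first sentence, only $0$ is disjoint from all the $e_j$. Thus $\bigcap_jB_j=\{0\}$, and there are at most $\kappa$ indices $j$.
\end{proof}

\begin{corollary}\label{pos width}
If $X$ is $\sigma$-order complete and has width at most $\kappa<\bb$, then its order intervals are sequentially complete in every Hausdorff Fatou topology.
\end{corollary}
\begin{proof}
If $(V_k)$ is a sequence of Fatou neighbourhoods of zero with $V_{k+1}+V_{k+1}\subseteq V_k$, then $\bigcap_kV_k$ is a band. These bands have intersection $\{0\}$. Apply Lemma~\ref{bands} and Theorem~\ref{pos b}.
\end{proof}

The passage from intervals to the whole space is known from \cite{Tay18}; we recall the argument.

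\begin{proposition}\label{whole}
A minimal topology on a universally $\sigma$-complete vector lattice $X$ is sequentially complete iff order intervals are sequentially complete.
\end{proposition}
\begin{proof}
Order intervals are closed, which gives one implication. Conversely, let $(x_n)$ be a Cauchy sequence, WLOG positive, with limit $x$ in the topological completion. Then
$$y_m=x\wedge(x_1\vee\dots\vee x_m)=\lim_n x_n\wedge(x_1\vee\dots\vee x_m)$$
belongs to $X$. The sequence $(y_m)$ increases, and it converges to $x$ because $0\le x-y_m\le|x-x_m|$. By \cite[Lemma 3.11]{Tay18}, positive increasing Cauchy sequences converge in a minimal topology on a universally $\sigma$-complete space. Hence $x\in X$.
\end{proof}

\section{Sharpness of the cardinal bounds}\label{sec sharp}
Our examples are sublattices of powers of a space $L_0(\Omega)$. In each coordinate we place a random $0$--$1$ sequence that converges ``in probability'' to a constant, although its sample paths are generic in the sense of Baire category. Lattice operations on the terms of the sequence are controlled by category, and so they cannot produce the limit. The difficulty is to keep the paths generic for many dense open sets at once, using few coordinates. This is done by the following device.

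\begin{definition}
Let $(T,\Sigma)$ be a measurable space with a proper $\sigma$-ideal of null sets. We call $T$ a \term{guessing space} if, for every sequence $(F_m)$ of non-empty finite sets, there are measurable maps $\gamma_m\colon T\to F_m$ with the following property. Whenever $A\subseteq\N$ is infinite and $y_m\in F_m$ for $m\in A$, almost every $t\in T$ satisfies $\gamma_m(t)=y_m$ for infinitely many $m\in A$.
\end{definition}

The Baire space $\N^\N$, with its Borel sets and the meagre ideal, is a guessing space: compose the $m$th coordinate with a surjection $\N\to F_m$. A probability space never is, by the Borel--Cantelli lemma. For a Lebesgue topology we need something in between.

A \term{Maharam submeasure} on $\Sigma$ is a monotone subadditive function $\nu\colon\Sigma\to[0,\infty)$ such that $\nu(A_n)\to0$ whenever $A_n\downarrow\emptyset$. Its null sets form a $\sigma$-ideal, and the quotient algebra satisfies the countable chain condition (ccc). Talagrand \cite[Theorem 1.2]{Tal08} constructed a $\sigma$-complete Boolean algebra that carries a strictly positive Maharam submeasure but is not a measure algebra. By the Kalton--Roberts theorem \cite{KR83}, this submeasure is not uniformly exhaustive. Using the Loomis--Sikorski representation, we obtain the following statement, which is all that we need from these papers.

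\begin{theorem}[Talagrand]\label{Tal}
There are a measurable space $(T_0,\Sigma_0)$, a Maharam submeasure $\nu$ on $\Sigma_0$, and $\delta>0$ such that, for every $N$, there exist $N$ disjoint sets of submeasure at least $\delta$.
\end{theorem}

\begin{lemma}\label{guess}
Some non-null $T\in\Sigma_0$, equipped with the $\nu$-null sets, is a guessing space.
\end{lemma}
\begin{proof}
Call $C\in\Sigma_0$ \emph{avoidable} if, for all $N$ and $\varepsilon>0$, there are $N$ disjoint sets $D$ with $\nu(D)\ge\delta$ and $\nu(D\cap C)<\varepsilon$. The empty set is avoidable. If avoidable sets $C_n$ increase to $C$, then $C$ is avoidable, since $\nu(C\setminus C_n)\to0$. Consequently, there is an avoidable $C$ such that $C\cup B$ is not avoidable for any non-null $B\subseteq T_0\setminus C$. Otherwise, recursion would give an increasing $\omega_1$-chain with non-null successive differences, contrary to the ccc. Put $T=T_0\setminus C$. Taking $\varepsilon=\delta$ shows that $T$ is not null.

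Let $(F_m)$ be given. For each $m$, choose $m|F_m|$ disjoint sets $D$ with $\nu(D)\ge\delta$ and $\nu(D\cap C)<1/m$. Divide them into groups of $m$ sets, indexed by $F_m$. Let $\gamma_m$ equal $y$ on the part of $T$ covered by group $y$, and let it be constant on the rest of $T$.

Suppose the guessing property fails for $A$ and $(y_m)_{m\in A}$. Then there are $M$ and a non-null $B\subseteq T$ on which $\gamma_m\ne y_m$ for all $m\in A$ with $m\ge M$. For such $m$, each of the $m$ sets $D$ in group $y_m$ misses $B$, so $\nu(D\cap(C\cup B))<1/m$. As $A$ is infinite, $C\cup B$ is avoidable. This is a contradiction.
\end{proof}

We use three choices of $T$: the space of Lemma~\ref{guess} (the \emph{submeasure case}), the Baire space with the meagre ideal (the \emph{category case}), and a single point (the \emph{measure case}). Let $\lambda$ be Lebesgue measure, and give $\Omega=T\times(0,1]$ the product $\sigma$-algebra. A measurable $Z\subseteq\Omega$ is declared null if its sections satisfy $\lambda(Z_t)=0$ for almost every $t$. Let $\mathfrak B$ be the quotient algebra and $L_0(\Omega)$ the space of real measurable functions modulo null sets.

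In the submeasure and measure cases, put
$$\theta(Z)=\inf\big\{\varepsilon>0:\nu\{t:\lambda(Z_t)>\varepsilon\}\le\varepsilon\big\},$$
where $\nu$ is the unit mass if $T$ is a point. This function is monotone and subadditive. If $Z_n\downarrow\emptyset$, then $\{t:\lambda((Z_n)_t)>\varepsilon\}\downarrow\emptyset$ for each $\varepsilon>0$, so $\theta(Z_n)\to0$. Thus $\theta$ is a Maharam submeasure. It vanishes exactly on the null sets, so $\mathfrak B$ is ccc.

The algebra $\mathfrak B$ is also ccc in the category case. Indeed, each non-null $Z$ has a basic open set $O$ and an integer $k$ such that $\lambda(Z_t)>1/k$ for comeagrely many $t\in O$, and fewer than $k$ disjoint elements of $\mathfrak B$ can share the pair $(O,k)$. In all cases, therefore, $\mathfrak B$ is complete, and $L_0(\Omega)$ is universally complete and has the countable sup property. Square brackets will denote classes in $\mathfrak B$, or in a power of $\mathfrak B$.

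\begin{proposition}\label{sublattice}
For $i\in I$, let $\xi_i\colon\Omega\to2^\N$ be measurable and let $c_i\in\{0,1\}$. Assume the following.
\begin{itemize}
\item[$(*)$] For every family $\mathcal G$ of at most $\kappa$ dense open subsets of $2^\N$, every non-empty open $U\subseteq2^\N$, and every $c\in\{0,1\}$, there are more than $\kappa$ indices $i$ such that $c_i=c$ and, for each $G\in\mathcal G$, $\xi_i\in U\cap G$ a.e.
\end{itemize}
In $E=L_0(\Omega)^I$, let $x_n=(\xi_i(\cdot)(n))_{i\in I}$ and $x=(c_i\one)_{i\in I}$. Then $E$ has an order dense, universally $\kappa$-complete sublattice $X$ that contains $\one$ and every $x_n$, but does not contain $x$.
\end{proposition}
\begin{proof}
Call $i$ \emph{$\mathcal G$-generic} if $\xi_i\in G$ a.e.\ for each $G\in\mathcal G$. Let $\mathfrak A$ consist of those $a\in\mathfrak B^I$ for which there are a Borel set $B\subseteq2^\N$ and a family $\mathcal G$ of at most $\kappa$ dense open sets such that
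$$a_i=[\xi_i\in B]\quad\text{for all but at most $\kappa$ of the $\mathcal G$-generic indices $i$.}$$
Clearly $\mathfrak A$ contains $0$ and is closed under complements.

We claim that $\mathfrak A$ is closed under suprema of $\kappa$ elements. Let $a^\alpha\in\mathfrak A$, $\alpha<\kappa$, have witnesses $B_\alpha$ and $\mathcal G_\alpha$. The Borel sets modulo the meagre sets form a ccc algebra. Hence there is a countable $C\subseteq\kappa$ such that, with $B=\bigcup_{\alpha\in C}B_\alpha$, every $B_\alpha\setminus B$ is meagre. Let $\mathcal G$ contain all the $\mathcal G_\alpha$ and, for each $\alpha$, countably many dense open sets whose intersection misses $B_\alpha\setminus B$. We may take $|\mathcal G|\le\kappa$. If $i$ is $\mathcal G$-generic and is not exceptional for any $a^\alpha$, then $a^\alpha_i\le[\xi_i\in B]$ for all $\alpha$, while $\sup_{\alpha\in C}a_i^\alpha=[\xi_i\in B]$. So $B$ and $\mathcal G$ witness that $\sup_\alpha a^\alpha\in\mathfrak A$.

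Define
$$X=\{y\in E:[y>r]\in\mathfrak A\text{ for all }r\in\mathbb R\}.$$
Since $\mathfrak A$ is a $\sigma$-subalgebra, $X$ is a vector sublattice containing $\one$. Since $[\sup_\alpha y^\alpha>r]=\sup_\alpha[y^\alpha>r]$, it contains the supremum of each of its subsets of size at most $\kappa$ that is order bounded in $E$. As $E$ is universally complete, $X$ is universally $\kappa$-complete. It contains every vector supported on a single coordinate, so it is order dense. It contains $x_n$, by taking $B=\{z:z(n)=1\}$.

Suppose $x\in X$, and let $B$ and $\mathcal G$ be witnesses for $[x>0]$. By the Baire property, $B$ is meagre or comeagre in some non-empty open set $U$. Let $c=1$ in the first case and $c=0$ in the second. Add to $\mathcal G$ countably many dense open sets whose intersection with $U$ is disjoint from $B$, respectively contained in $B$. By $(*)$, there is a non-exceptional $\mathcal G$-generic $i$ with $c_i=c$ and $\xi_i\in U$ a.e. For this index $[\xi_i\in B]=1-c$, whereas the $i$th coordinate of $[x>0]$ is $c$. This is a contradiction.
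\end{proof}

We now construct the maps $\xi_i$. For an interval partition $P$, let $F_m(P)$ be the finite set of all functions $P_m\to\{1,\dots,m\}\times\{0,1\}$. Such a function assigns a colour and a bit to each point of $P_m$. Suppose we are given measurable maps $\gamma_m\colon T\to F_m(P)$, a value $c\in\{0,1\}$, and a finite $0$--$1$ string $s$. Define $\xi\colon\Omega\to2^\N$ as follows. Every $\xi(t,u)$ begins with $s$. If $n>|s|$, $n\in P_m$, and $\gamma_m(t)(n)=(r,b)$, then
\begin{equation}\label{xi}
\xi(t,u)(n)=\begin{cases}b&\text{if }r=\lceil mu\rceil,\\ c&\text{otherwise.}\end{cases}
\end{equation}
Thus $t$ proposes $m$ patterns inside $P_m$, and $u$ decides which one is written. In particular,
\begin{equation}\label{small}
\lambda\{u:\xi(t,u)(n)\ne c\}\le\frac1m\qquad\text{for all }t\in T,\ n\in P_m,\ n>|s|.
\end{equation}

\begin{lemma}\label{generic}
For each dense open $G\subseteq2^\N$ there is an interval partition $Q_G$ with the following property. If $P$ is not dominated by $Q_G$, then there are an infinite $A\subseteq\N$ and $y_m\in F_m(P)$, $m\in A$, such that every map of the form \eqref{xi} satisfies $\xi(t,u)\in G$ whenever $\gamma_m(t)=y_m$ for infinitely many $m\in A$.
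\end{lemma}
\begin{proof}
There are an interval partition $(J_k)$ and $z\in2^\N$ such that $G$ contains every point that agrees with $z$ on some $J_k$. To define $J_k$ and $z|_{J_k}$, run through the finitely many strings on $J_1\cup\dots\cup J_{k-1}$, and use the density of $G$ to lengthen a common continuation until it forces membership in $G$ after each of them. Let $Q_G$ be the coarsening of $(J_k)$ in which an interval with first point $n$ is a union of $2n+3$ of the $J_k$.

If $P$ is not dominated by $Q_G$, then infinitely many intervals $K$ of $Q_G$ contain no interval of $P$. Such a $K$, with first point $n$, lies in $P_m\cup P_{m+1}$ for some $m\le n$. At most one $J_k\subseteq K$ meets both $P_m$ and $P_{m+1}$, so one of these two intervals contains at least $n+1$ of the $J_k$. It follows that
$$A=\{m:P_m\text{ contains at least $m$ of the intervals }J_k\}$$
is infinite. For $m\in A$, select $m$ such intervals, and let $y_m(n)=(r,z(n))$ for $n$ in the $r$th of them; define $y_m$ arbitrarily elsewhere. If $\gamma_m(t)=y_m$ and $\min P_m>|s|$, then $\xi(t,u)$ agrees with $z$ on the $\lceil mu\rceil$th selected interval. Hence $\xi(t,u)\in G$.
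\end{proof}

\begin{theorem}\label{examples}
Each of the following exists, with an order interval that is not sequentially complete:
\begin{enumerate}
\item for $\kappa<\dd$, a universally $\kappa$-complete vector lattice with a minimal topology;
\item for $\kappa<\dd$, a $\kappa$-order complete vector lattice with a Hausdorff locally convex-solid Fatou topology;
\item for $\kappa<\covM$, a $\kappa$-order complete vector lattice with a Hausdorff locally convex-solid Lebesgue topology.
\end{enumerate}
When $\kappa=\aleph_0$, the width and the size of a base at zero can be taken to be at most $\bb$ in {\rm(i)} and {\rm(ii)}, and at most $\nonM$ in {\rm(iii)}.
\end{theorem}
\begin{proof}
Let $\kappa<\dd$. If $\kappa>\aleph_0$, let $\mathcal P$ be the set of all interval partitions. If $\kappa=\aleph_0$, let $\mathcal P$ be an unbounded family of $\bb$ partitions, and recall that countably many partitions are dominated by a single one. In either case, given at most $\kappa$ partitions, some $P\in\mathcal P$ is dominated by none of them.

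Use the submeasure case for (i) and the category case for (ii). For each $P\in\mathcal P$, fix guessing maps $\gamma_m\colon T\to F_m(P)$. Let $I$ be the set of all $i=(P,c,s,\beta)$ with $P\in\mathcal P$, $c\in\{0,1\}$, $s$ a finite string, and $\beta<\kappa^+$. Put $c_i=c$, and define $\xi_i$ by \eqref{xi}. To verify $(*)$, choose $P\in\mathcal P$ dominated by no $Q_G$ with $G\in\mathcal G$, and choose $s$ all of whose extensions lie in $U$. By Lemma~\ref{generic} and the guessing property, the index $(P,c,s,\beta)$ is as required for every $\beta<\kappa^+$. If $\kappa=\aleph_0$, then $|I|=\bb$.

Use the measure case for (iii). A choice of maps $\gamma_m$ is now a point $\gamma$ of the Cantor space $\prod_mF_m(P)$, and we make $\gamma$ part of the index. If $\kappa>\aleph_0$, let $\gamma$ range over the whole product. If $\kappa=\aleph_0$, let it range over a non-meagre subset of size $\nonM$, so that $|I|=\nonM$. Given $\mathcal G$, choose $P$ as before. For each $G\in\mathcal G$, the points $\gamma$ that agree infinitely often with the $(y_m)_{m\in A}$ of Lemma~\ref{generic} form a comeagre set. Some admissible $\gamma$ belongs to all of these sets, because $\kappa<\covM$ in the first case and by non-meagreness in the second. So $(*)$ holds again.

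In each case, take $X$, $x_n$ and $x$ from Proposition~\ref{sublattice}. Since $\mathfrak B$ is ccc, $X$ has width at most $|I|$. Since $X$ is order dense in $E$, suprema and infima that exist in $X$ are the same in $E$. It remains to define the topologies.

(i): Give $L_0(\Omega)$ the topology of convergence in the submeasure $\theta$, and give $E$ the product topology. This topology is Hausdorff and locally solid. It is Lebesgue, by the countable sup property in each coordinate and the continuity of $\theta$. Moreover, $y_\alpha\to0$ iff $|y_\alpha|\wedge\one\to0$. Its restriction to $X$ is therefore Lebesgue and unbounded, hence minimal by Theorem~\ref{minimal}. By \eqref{small}, $x_n\to x$ in $E$. Since $x\notin X$, the sequence $(x_n)$ is Cauchy in the interval $[0,\one]$ of $X$ and has no limit there.

(ii) and (iii): On the ideal generated by $\one$ in $E$, consider the lattice seminorms
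$$p_i(y)=\operatorname*{ess\,sup}_{t\in T}\int_0^1|y_i(t,u)|\,du\qquad(i\in I).$$
They separate points. By the countable sup property and monotone convergence, $0\le y_\alpha\uparrow y$ implies $p_i(y_\alpha)\uparrow p_i(y)$. When $T$ is a point they are order continuous. Restrict them to the ideal generated by $\one$ in $X$, which is $\kappa$-order complete. By \eqref{small}, $p_i(x_n-x)\to0$ for every $i$, and we conclude as in (i).

All three topologies have a base at zero of size at most $|I|$.
\end{proof}

We can now give the two characterizations. Taking $\kappa=\aleph_0$ in the first shows that each part of Question~\ref{Q} has a negative answer.

\begin{theorem}\label{main d}
Let $\kappa$ be an infinite cardinal. TFAE:
\begin{enumerate}
\item $\kappa\ge\dd$;
\item Order intervals of $\kappa$-order complete vector lattices are sequentially complete in all Hausdorff $\sigma$-Fatou topologies;
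\item The same holds for all Hausdorff locally convex-solid Fatou topologies;
\item The same holds for all Hausdorff Lebesgue topologies;
\item Every minimal topology on a universally $\kappa$-complete vector lattice is sequentially complete.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii) is Theorem~\ref{pos d}, and (iii) and (iv) are special cases of (ii). (iv)$\Rightarrow$(v) follows from Theorem~\ref{minimal} and Proposition~\ref{whole}. By Theorem~\ref{examples}, both (iii) and (v) fail when $\kappa<\dd$.
\end{proof}

\begin{theorem}\label{main b}
Let $\kappa$ be an infinite cardinal. TFAE:
\begin{enumerate}
\item $\kappa<\bb$;
\item Order intervals of $\sigma$-order complete vector lattices are sequentially complete in all Hausdorff $\sigma$-Fatou topologies having a base at zero of size at most $\kappa$;
\item Order intervals of $\sigma$-order complete vector lattices of width at most $\kappa$ are sequentially complete in all Hausdorff Fatou topologies;
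\item Statement {\rm(iii)} holds for all Hausdorff locally convex-solid Fatou topologies;
\item Statement {\rm(iii)} holds for all Hausdorff Lebesgue topologies;
\item Every minimal topology on a universally $\sigma$-complete vector lattice of width at most $\kappa$ is sequentially complete.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) implies (ii) by Theorem~\ref{pos b}, and (iii) by Corollary~\ref{pos width}. Statements (iv) and (v) are special cases of (iii), and (v)$\Rightarrow$(vi) by Proposition~\ref{whole}. If $\kappa\ge\bb$, then (ii), (iv) and (vi) fail by the last sentence of Theorem~\ref{examples}.
\end{proof}

\begin{remark}
Under the continuum hypothesis, replacing ``$\sigma$-order complete'' by ``$\aleph_1$-order complete'' repairs the problem of Aliprantis and Burkinshaw; in general this works iff $\dd=\aleph_1$. For spaces of width at most $\aleph_1$, the answers to parts (ii) and (iii) of Question~\ref{Q} are positive iff $\bb>\aleph_1$. They are therefore independent of ZFC.
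\end{remark}

\section{Locally convex Lebesgue topologies}
Theorems~\ref{main d} and \ref{main b} treat locally convex topologies and Lebesgue topologies separately. When both properties are imposed, Theorem~\ref{examples} only reaches $\covM$ and $\nonM$. We show that ZFC cannot replace these by $\dd$ and $\bb$.

For $c\in\{0,1\}$, call a finite positive Borel measure $\mu$ on $2^\N$ a \term{$c$-measure} if $\mu\{z:z(n)\ne c\}\to0$. We will force the existence of Borel sets that separate $0$-measures from $1$-measures, without changing $\bb$.

The following notion is due to Mej\'ia \cite{Mej19}. A subset $R$ of a forcing poset is \term{Fr\'echet-linked} if, for every sequence $(p_j)$ in $R$, there is a condition $q$ such that each $r\le q$ is compatible with infinitely many $p_j$. A poset is \term{$\sigma$-Fr\'echet-linked} if it is a countable union of such sets. An uncountable $F\subseteq\N^\N$ is \term{strongly unbounded} if each function $\le^*$-dominates only countably many members of $F$. We use the following preservation theorem: \emph{a finite support iteration of $\sigma$-Fr\'echet-linked posets is ccc, and strongly unbounded families remain strongly unbounded in its extensions}. See \cite{Mej19} and \cite[Section 3]{BCM21}.

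\begin{lemma}\label{one step}
There is a $\sigma$-Fr\'echet-linked poset $\mathbb S$ adding a Borel set $S\subseteq2^\N$ such that:
\begin{enumerate}
\item every ground model $1$-measure is forced to be concentrated on $S$;
\item for every ground model $0$-measure $\nu$ and every $k$, some condition forces $\nu(S)\le1/k$.
\end{enumerate}
\end{lemma}
\begin{proof}
A condition is a tuple $p=(n,(C_l,\Phi_l)_{1\le l\le n},\Psi)$ with $n\ge0$. Here $C_l\subseteq2^\N$ is clopen, $\Phi_l$ is a finite set of arbitrary finite positive Borel measures, and $\Psi$ is a finite set of $0$-measures. We require that, for $l\le n$,
\begin{equation}\label{cond}
\mu(2^\N\setminus C_l)<1\quad(\mu\in\Phi_l),\qquad\nu(C_l)<2^{-l}\quad(\nu\in\Psi).
\end{equation}
A condition is strengthened by enlarging $n$, the $\Phi_l$ and $\Psi$, and by shrinking the $C_l$. Let $S=\bigcup_lS_l$, where $S_l$ is the intersection of the sets $C_l$ occurring in the generic filter.

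Let $\mu$ be a $1$-measure and $k\in\N$. Any condition can be extended by putting $C_{n+1}=\{z:z(N)=1\}$ and $\Phi_{n+1}=\{k\mu\}$, provided $N$ is large. The extension forces $k\mu(2^\N\setminus S_{n+1})\le1$. This proves (i), and shows that $n$ is unbounded on the generic filter. For (ii), the condition with $n=0$ and $\Psi=\{k\nu\}$ forces $k\nu(S)\le\sum_l2^{-l}=1$.

Fix $n$, clopen sets $C_1,\dots,C_n$, and $K\in\N$. Let $R$ be the set of conditions with these $n$ and $C_l$ such that:
\begin{itemize}
\item each $\Phi_l$ and $\Psi$ has at most $K$ elements, all of mass at most $K$;
\item the inequalities \eqref{cond} hold with their right sides multiplied by $1-1/K$.
\end{itemize}
Countably many such sets $R$ cover $\mathbb S$. We show that $R$ is Fr\'echet-linked.

Let $(p_j)$ be a sequence in $R$. Padding with zero measures, list the elements of $\Phi_l^{p_j}$ as $\mu^j_{l,a}$ and those of $\Psi^{p_j}$ as $\nu^j_a$, where $1\le a\le K$. Passing to a subsequence, we may assume that $\mu^j_{l,a}\to\mu_{l,a}$ in the weak$^*$ topology. The measure $\rho=\sum_{j,a}2^{-j}\nu^j_a$ is a $0$-measure, and each $(\nu^j_a)_j$ is a bounded sequence in $L_1(\rho)$. Apply the subsequence splitting lemma and the Dunford--Pettis theorem \cite[Section 5.2]{AK06}. After passing to a further subsequence, we obtain for each $a$ a disjoint sequence $(A^j_a)_j$ of Borel sets and a positive measure $\nu_a\ll\rho$ such that
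$$\nu^j_a(B\setminus A^j_a)\to\nu_a(B)\qquad\text{for every Borel set }B.$$
Each $\nu_a$ is a $0$-measure, since $\nu_a\ll\rho$. Because of the factor $1-1/K$,
$$q=\big(n,(C_l,\{\mu_{l,a}:a\le K\})_{l\le n},\{\nu_a:a\le K\}\big)$$
is a condition.

Let $r\le q$. We show that $r$ is compatible with $p_j$ for all large $j$. Add the measures of $p_j$ to the corresponding sets $\Phi_l^r$ and $\Psi^r$; we must restore \eqref{cond}. For $l\le n$, nothing needs to be changed when $j$ is large, since
$$\mu^j_{l,a}(2^\N\setminus C^r_l)\to\mu_{l,a}(2^\N\setminus C_l^r)<1\quad\text{and}\quad\nu^j_a(C^r_l)\le\nu^j_a(C_l)<2^{-l}.$$
Now let $n<l\le n^r$, and put $A^j=\bigcup_aA^j_a$. By disjointness, $\mu(A^j)\to0$ for each $\mu\in\Phi^r_l$. Also,
$$\limsup_j\nu^j_a(C^r_l\setminus A^j)\le\nu_a(C^r_l)<2^{-l}.$$
So, for large $j$, the Borel set $C^r_l\setminus A^j$ satisfies \eqref{cond} for $\Phi^r_l$ and $\Psi^r\cup\Psi^{p_j}$. These are finitely many strict inequalities. Hence they remain true when $A^j$ is replaced by a clopen set that is close to it for the sum of the measures involved. Doing this for each such $l$ gives a common extension of $r$ and $p_j$.
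\end{proof}

\begin{lemma}\label{model}
It is consistent that $\bb=\aleph_1$, $\dd\ge\aleph_3$, and there are Borel sets $B_\alpha\subseteq2^\N$, $\alpha<\omega_2$, with the following property. Each $1$-measure is concentrated on $B_\alpha$, and each $0$-measure vanishes on $B_\alpha$, for all sufficiently large $\alpha$.
\end{lemma}
\begin{proof}
Add $\aleph_3$ Cohen reals; they form a strongly unbounded family. Then iterate $\mathbb S$ with finite supports for $\omega_2$ steps. The family stays strongly unbounded, which gives $\bb=\aleph_1$ and $\dd\ge\aleph_3$.

Let $S^\beta$ be the set added at step $\beta$, and put $B_\alpha=\bigcap_{k<\omega}S^{\alpha+k}$. A measure is coded by its values on clopen sets, so by the ccc it appears at some stage $\alpha_0<\omega_2$. Let $\alpha\ge\alpha_0$. A $1$-measure is then concentrated on $B_\alpha$ by Lemma~\ref{one step}(i). For a $0$-measure $\nu$, note that every condition of the iteration is trivial at some coordinate $\alpha+k$. By Lemma~\ref{one step}(ii) and genericity, $\inf_k\nu(S^{\alpha+k})=0$. Hence $\nu(B_\alpha)=0$.
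\end{proof}

\begin{theorem}\label{convex}
It is consistent that $\bb=\aleph_1$, $\dd\ge\aleph_3$, and the following holds. If $X$ is either $\aleph_2$-order complete, or $\sigma$-order complete of width at most $\aleph_1$, then its order intervals are sequentially complete in every Hausdorff locally convex-solid Lebesgue topology.
\end{theorem}
\begin{proof}
Work in the model of Lemma~\ref{model}. Let $\tau$ be such a topology, and let $(x_n)$ be a $\tau$-Cauchy sequence in an order interval, WLOG $[0,e]$. Let $\Gamma$ be the set of positive $\tau$-continuous functionals. They are order continuous, so each $N_\varphi=\{y:\varphi(|y|)=0\}$ is a band. Since $\tau$ is Hausdorff and locally convex-solid, $\bigcap_{\varphi\in\Gamma}N_\varphi=\{0\}$.

The ideal generated by $e$ is a $\sigma$-order complete $C(K)$-space, so it has a Borel functional calculus. That is, there is a lattice homomorphism $H$ from the bounded Borel functions on $[0,1]^\N$ into $X$ which preserves bounded monotone pointwise limits of sequences, and sends $\one$ to $e$ and the $n$th coordinate function $\pi_n$ to $x_n$. For rational $r\in(0,1)$, define $\chi_r\colon[0,1]^\N\to2^\N$ by $\chi_r(w)(n)=1$ iff $w(n)>r$. With $\sup\emptyset=0$, put
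$$\Lambda_\alpha(w)=\sup\{r:\chi_r(w)\in B_\alpha\},\qquad y_\alpha=H(\Lambda_\alpha)\in[0,e].$$

Fix $\varphi\in\Gamma$. Then $\varphi\circ H$ is integration against a finite Borel measure $\mu$. The sequence $(\pi_n)$ is Cauchy in $L_1(\mu)$; let $g$ be a $[0,1]$-valued Borel version of its limit. The image under $\chi_r$ of the restriction of $\mu$ to $\{g>r\}$ is a $1$-measure, and the image of its restriction to $\{g<r\}$ is a $0$-measure. There are only countably many $r$. So there is $\alpha_\varphi<\omega_2$ such that $\Lambda_\alpha=g$ $\mu$-a.e.\ for each $\alpha\ge\alpha_\varphi$. For these $\alpha$,
$$\varphi(|x_n-y_\alpha|)\to0\quad\text{and}\quad y_\alpha-y_{\alpha_\varphi}\in N_\varphi.$$

If $X$ has width at most $\aleph_1$, use Lemma~\ref{bands} to choose $\Gamma_0\subseteq\Gamma$ of size at most $\aleph_1$ with $\bigcap_{\varphi\in\Gamma_0}N_\varphi=\{0\}$. Put $y=y_\alpha$, where $\alpha\ge\alpha_\varphi$ for all $\varphi\in\Gamma_0$. If $X$ is $\aleph_2$-order complete, put $\Gamma_0=\Gamma$ and $y=\sup_\beta\inf_{\alpha\ge\beta}y_\alpha$. Then $y-y_{\alpha_\varphi}\in N_\varphi$, because $N_\varphi$ is a band. In both cases, $\varphi(|x_n-y|)\to0$ for every $\varphi\in\Gamma_0$.

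For strictly increasing $f$ and $\varphi\in\Gamma_0$, order continuity gives
$$\varphi\big((\underline{x}_f-y)^+\big)=\lim_N\varphi\Big(\big(\inf_{k\ge N}x_{f(k)}-y\big)^+\Big)\le\lim_N\varphi(|x_{f(N)}-y|)=0.$$
Hence $\underline{x}_f\le y$, and similarly $y\le\overline{x}_f$. By Lemma~\ref{sandwich}, $x_n\xrightarrow{\tau}y$.
\end{proof}

\begin{remark}
In this model, Theorem~\ref{examples}(i) still supplies an $\aleph_2$-order complete counterexample, and a $\sigma$-order complete counterexample of width $\aleph_1$, both with Lebesgue topologies. Neither can be locally convex. This is the sense in which a submeasure such as Talagrand's is needed for Theorems~\ref{main d} and \ref{main b}.
\end{remark}

For locally convex-solid Lebesgue topologies, our results place the least sufficient degree of order completeness between $\covM$ and $\dd$, and the least width of a $\sigma$-order complete counterexample between $\bb$ and $\nonM$. We have not determined these two cardinals.

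\begin{question}
Can they be expressed in terms of the classical cardinal characteristics of the continuum?
\end{question}

\end{document}
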